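# Exact Barriers and Optimal Team Size in Multiplayer Homicidal Chauffeur Reach-Avoid Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubins-car pursuers defend a planar goal against a slower evader with simple motion. Existing analytical results give sufficient conditions for the pursuers to win. This paper determines the winner exactly on a large set of states, and determines how many pursuers are needed. Let $\alpha$ be the speed ratio, $\kappa$ the turning radius and $r$ the capture radius. If $\alpha\ge\sqrt2$ and $r/\kappa\ge(\alpha^2-1)^{-1/2}$, a single steering law keeps the evader's dominance region from ever expanding. This holds on the *regular* states, which include every state outside a bounded neighborhood of the pursuer and a neighborhood of a sector behind it. Consequently, for any number of heterogeneous pursuers and any goal, the evader wins from a regular state if and only if the goal meets the intersection of the dominance regions. The constant $\sqrt2$ is sharp. For one pursuer and a convex goal, we cover every $\alpha>1$ and also solve the rear sector, which gives the barrier outside a bounded set of relative positions. Finally, for all parameter values, the number of pursuers needed to stop one evader is $\Theta(1+\kappa/(\alpha^2r))$, with absolute constants.

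## I. Introduction

*Problem description and motivation:* In a Homicidal Chauffeur reach-avoid game, fast cars with a bounded turning rate try to stop an agile pedestrian from entering a goal region. Yan et al. [1] introduced the game in order to extend analytical methods for reach-avoid problems beyond simple motion. Two questions are basic. From which states does each side win? And when one car is not enough, how many are? We answer the first on a large explicit set of states, and the second up to an absolute constant.

*Literature review:* The capture game with one car was solved by Isaacs [3] and Merz [4]. A recent continuous feedback law for capture appears in [5]. These works have no goal region. For a half-plane goal, [1] makes the car imitate a simple-motion pursuer aimed at a point of the Apollonius circle, after a turning phase whose cost is estimated separately. The sequel [2] treats convex goals and coalitions. Both give sufficient conditions. To our knowledge, the barrier between the two winning regions has not been determined even for one car and a half-plane.

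For simple motion the answer is known: the pursuer can confine the evader to its initial dominance region [6]–[8]. Our steering law adapts the rule of [6], [7], which aims at the point where the evader's current ray leaves that region. Our Lemma 3 plays the role of an angle comparison in [7]. For a car, reachable sets are described in [9], dominance regions are studied in [10], and interception of straight-running targets is studied in [11]. The issue settled here is whether such a region can be enforced against an evader that reacts to the car's turns.

On team size, Bopardikar, Bullo and Hespanha [12] give a number of cars sufficient to confine the evader. Evasion from finitely many pursuers is a classical topic; see [13] for a faster evader and point capture. We know of no earlier lower bound of the right order on the number of cars. Our proof borrows the multiscale perturbations used to build unpredictable paths [14], [15], and the potential method of Erdős and Selfridge [16].

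*Contributions:*

1. We prove that a car can keep the dominance region nested when $\alpha\ge\sqrt2$ (Theorem 1), and that this fails when $\alpha<\sqrt2$ (Theorem 2).
2. For convex goals we give a winning law for every $\alpha>1$ that does not use the evader's control (Theorem 3). With Theorem 4, this gives the one-pursuer barrier outside a bounded set of relative positions, on a parameter range containing that of [1].
3. On regular states, we give a necessary and sufficient winning condition for any number of pursuers and any goal (Theorem 5).
4. We prove that the least number of cars able to stop an evader is $\Theta(1+\kappa/(\alpha^2r))$ (Theorems 6 and 7).

*Paper organization:* Section II states the game. Sections III and IV treat one pursuer, and Section V treats teams. Section VI gives an example, and Section VII concludes.

*Notation:* We write $m(\varphi)=(\cos\varphi,\sin\varphi)$ and $a_+=\max\{a,0\}$. The vector $z^\perp$ is $z$ rotated by $\pi/2$. The closed disc of radius $a$ about the origin is $B(a)$. The set-valued map $\operatorname{Sgn}$ agrees with $\operatorname{sgn}$ except that $\operatorname{Sgn}0=[-1,1]$.

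## II. Problem Statement

### A. The Game

The pursuers $P_1,\dots,P_N$ and the evader $E$ move according to

$$\dot p_i=v_{P_i}m(\theta_i),\qquad \dot\theta_i=v_{P_i}w_i/\kappa_i,\qquad \dot q=v_Eu,$$

with measurable controls $|w_i|\le1$ and $|u|\le1$. The speed ratios $\alpha_i=v_{P_i}/v_E$ exceed $1$. Capture occurs when $|q-p_i|\le r_i$ for some $i$, where $r_i>0$, and it has not occurred initially. The goal $\Omega$ is a nonempty closed set. The evader wins if it reaches $\Omega$ strictly before capture. Otherwise the pursuers win.

### B. Information Structure and Assumptions

As in [1], the pursuers may use the state and the evader's current control. Our switching laws are differential inclusions whose right-hand sides are measurable in time and upper semicontinuous in the state, with compact convex values. Such inclusions have solutions [17], and we prove each guarantee for all solutions. Our evasion strategies use only past and present states, and succeed against every pursuit control.

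**Assumption 1 (Parameters).** Each pursuer satisfies $r/\kappa\ge(\alpha^2-1)^{-1/2}$ if $\alpha\ge\sqrt2$, and $r/\kappa\ge2(\alpha^2-1)^{-1/2}$ if $\alpha<\sqrt2$.

The winning conditions of [1] require $r/\kappa\ge h(\alpha)$, where $h$ is defined as a maximum over the unit circle. Evaluating at $(0,-1)$ gives $h(\alpha)\ge1/(\alpha-1)$, so those conditions imply Assumption 1. The assumption is in force throughout, except in Theorems 2, 6 and 7.

## III. One vs. One Games: The Dominance Region

For one pursuer, choose units with $v_P=\kappa=1$. The evader's speed is then $\mu=1/\alpha=\sin\gamma$, with $0<\gamma<\pi/2$. Assumption 1 says that $r\ge\tan\gamma$, and that $r\ge2\tan\gamma$ if $\gamma>\pi/4$. Coordinates refer to the pursuer's frame, in which $p=0$ and $\theta=0$. Derivatives in time are taken at points fixed in the plane.

### A. Dominance Region

For $|\varphi|\le\pi$, let $p_\varphi$ be the path that turns at full rate to heading $\varphi$ and then goes straight:

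$$p_\varphi(t)=\int_0^t m\big(\operatorname{sgn}(\varphi)\min\{\vartheta,|\varphi|\}\big)\,d\vartheta .$$

Put

$$g(t,\varphi)=\langle p_\varphi(t),m(\varphi)\rangle=\int_0^t\cos\big((|\varphi|-\vartheta)_+\big)\,d\vartheta .$$

The heading changes at rate at most $1$, so every trajectory satisfies $\langle p(t),m(\varphi)\rangle\le g(t,\varphi)$. Thus $g(t,\cdot)$ is the support function of $C(t)$, the closed convex hull of the positions reachable at time $t$.

For $|\varphi|<\pi$ the function $g$ is $C^1$. With $\beta=(|\varphi|-t)_+$,

$$\partial_tg=\cos\beta,\qquad \partial_\varphi g=\operatorname{sgn}(\varphi)(\cos\varphi-\cos\beta).$$

Hence $p_\varphi(t)$ is the only support point in direction $m(\varphi)$. For $|\varphi|=\pi$, the support points form the segment from $p_\pi(t)$ to $p_{-\pi}(t)$.

Let $d(z,t)=\operatorname{dist}(z,C(t))$. When $d>0$,

$$d(z,t)=\max_\varphi\,\{\langle z,m(\varphi)\rangle-g(t,\varphi)\}.$$

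The maximizer, called the *turn angle*, is unique modulo $2\pi$ and depends continuously on the data. If $|\varphi|<\pi$, then $z=p_\varphi(t)+d\,m(\varphi)$. In that case $d$ is $C^1$, and its derivatives are those of the bracket at the maximizer (Danskin's theorem [18]):

$$\nabla_zd=m(\varphi),\quad \partial_td=-\cos\beta,\quad \dot d=-\cos\beta+(1-w\operatorname{sgn}\varphi)(\cos\beta-\cos\varphi).\tag{1}$$

Here $\dot d$ is the rate of change caused by the pursuer's motion, with $z$ and $t$ fixed.

**Definition 1 (Dominance region).** For $|v|\le1$, the *run* $v$ is the path $q+\mu tv$. Let $\tau(v)$ be the first time at which $d(q+\mu tv,t)=r$. Let $z(v)$, $\varphi(v)$ and $\beta(v)$ be the position and the two angles at that time. The dominance region is

$$\mathcal D=\{q+\mu tv:\ |v|=1,\ 0\le t<\tau(v)\}.$$

The time $\tau(v)$ is finite because $C(t)\supset B(t-\pi)$ for $t\ge\pi$. By construction, $E$ can reach any point of $\mathcal D$ along a straight line without being captured.

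The region has a closed-form boundary wherever $\beta=0$. For $z$ outside the left turning circle, let $\varphi_+(z)\in[0,2\pi)$ be the left turn after which the car points at $z$. Put

$$T_+(z)=\varphi_+(z)+\sqrt{|z-(0,1)|^2-1}-r,\tag{2}$$

and define $\varphi_-$ and $T_-$ by reflection. A boundary point with $\beta=0$ and $|\varphi|<\pi$ satisfies $|z-q|=\mu T_\pm(z)$, where the sign is that of $\varphi$.

### B. Regular States

**Definition 2 (Regular state).** An uncaptured state is *regular* if $|\varphi(v)|<\pi$ and $\cos\beta(v)>\mu$ for all $|v|\le1$.

The first condition excludes a tie between turning left and turning right. The second is the usable-part condition of [3]: the capture front advances faster than the evader can retreat.

**Lemma 1 (Margin function).** The regular states form an open set. On this set:

(i) $\tau$ and $z$ are $C^1$ in the state and in $v$. The map $v\mapsto z(v)$ is a homeomorphism of $B(1)$ onto $\overline{\mathcal D}$ that takes the open disc onto $\mathcal D$.

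(ii) Near each point of $\overline{\mathcal D}$, the equation $d(z,T)=r$ defines a $C^1$ function $T$ of $z$ and the state, with $T(z(v))=\tau(v)$. The *margin* $M=T-|z-q|/\mu$ satisfies $M(z(v))=(1-|v|)\tau(v)$.

(iii) For $z\ne q$ and $n=(z-q)/|z-q|$,

$$\nabla_zM=\frac{m(\varphi)}{\cos\beta}-\frac n\mu,\qquad \dot M=-1+\langle u,n\rangle+(1-w\operatorname{sgn}\varphi)\Big(1-\frac{\cos\varphi}{\cos\beta}\Big).\tag{3}$$

In particular $\langle\nabla_zM,n\rangle<0$, and $\mathcal D=\{M>0\}$ near $\partial\mathcal D$.

*Proof.* At $t=\tau(v)$, the derivative of $d$ along the run is $\mu\langle v,m(\varphi)\rangle-\cos\beta<0$. At all earlier times $d>r$. The implicit function theorem therefore makes $\tau$ and $z$ locally $C^1$. Since $\varphi$ and $\beta$ are continuous and $B(1)$ is compact, regularity is an open condition.

For a unit vector $n$, implicit differentiation gives

$$\frac{d}{d\lambda}\big(\lambda\tau(\lambda n)\big)=\frac{\tau\cos\beta}{\cos\beta-\mu\lambda\langle n,m(\varphi)\rangle}>0 .$$

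This proves (i). Parts (ii) and (iii) follow from (1), since $\partial_td\ne0$. ∎

Define the *front cone*

$$\mathcal F=\{q:\ |q-(r+t_0,0)|\le\mu t_0\ \text{ for some }t_0\ge0\}.$$

It is closed, with apex $(r,0)$ and half-angle $\gamma$. The *rear sector* $\mathcal R$ is the closed cone with apex $0$ and half-angle $\gamma$ about the negative first axis.

**Lemma 2 (Location of the regular states).**

(i) An uncaptured state with $q\in\mathcal F$ is regular, and $|\varphi(v)|<2\gamma$ for all $v$. If $r\ge2\tan\gamma$, then also $|\varphi(v)|<\tau(v)$.

(ii) For any $r>0$, a state with $|q|>r+2+\pi$ and $\operatorname{dist}(q,\mathcal R)>2+\pi$ is regular.

(iii) If $\varphi(v)=0$ for some $v$, then $q\in\mathcal F$. Hence at a regular state with $q\notin\mathcal F$, all the angles $\varphi(v)$ have the same nonzero sign.

*Proof.* (i) Let $e=m(\pi/2+\gamma)$, so that $\langle q,e\rangle\le-r\mu$ on $\mathcal F$. Follow a run $y(t)$ up to time $\tau$, so that $d=d(y(t),t)\ge r$. Suppose its turn angle at time $t$ is $\varphi\in(0,\pi)$. From $y=p_\varphi(t)+d\,m(\varphi)$ and $\langle y,e\rangle\le\langle q,e\rangle+\mu t$ we get

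$$\int_0^t\big[\sin(\min\{\vartheta,\varphi\}-\gamma)-\mu\big]\,d\vartheta+d\sin(\varphi-\gamma)+r\mu\le0.\tag{4}$$

If $\varphi=2\gamma$, the integral is at least $-2\gamma\mu$. Then (4) gives $r\le\gamma$, which is false. The turn angle starts in $[-\gamma,\gamma]$ and is continuous. By symmetry, it therefore stays in $(-2\gamma,2\gamma)$.

Now take $t=\tau$ and $0<\varphi<2\gamma$. The integral in (4) is at least $-2\mu\tau$. The remaining terms equal $r\int_0^\varphi\cos(\vartheta-\gamma)\,d\vartheta>r\varphi\cos\gamma$. Thus $r\varphi\cos\gamma<2\mu\tau$.

If $r\ge2\tan\gamma$, this gives $\varphi<\tau$ and $\beta=0$. Otherwise $\gamma\le\pi/4$ and $\varphi<2\tau$. Then $\beta<\varphi/2<\gamma$, so $\cos\beta>\cos\gamma\ge\mu$.

(ii) Suppose the run $v$ violates Definition 2. If $\tau\le\pi$, the point of $C(\tau)$ nearest to $z(v)$ lies on a turning circle or on a segment joining the two circles. Its norm is at most $2$, so $|q|\le2+r+\mu\pi$.

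If $\tau>\pi$, then $\beta=0$ and so $|\varphi|=\pi$. Hence $z(v)=(\pi-\tau-r,y)$ with $|y|\le2$. Then $q=z(v)-\mu\tau v$ is within $2+\mu\pi$ of the point $(\pi-\tau-r,0)-\mu(\tau-\pi)v\in\mathcal R$.

(iii) If $\varphi(v)=0$, then $z(v)=(r+\tau(v),0)$, so $q\in\mathcal F$. The second claim follows because $B(1)$ is connected. ∎

The next lemma is the main geometric estimate. It says that the required turn is small compared with the evader's change of direction.

**Lemma 3 (Angle inequality).** At a regular state with $\varphi(v_0)=0$, every $|v|\le1$ satisfies

$$1-\cos\varphi(v)\le\mu^2\big(1-\langle v,v_0\rangle\big).\tag{5}$$

*Proof.* By Lemma 2 and symmetry, we may assume $\varphi(v)=2x$ with $0<x<\gamma$. Put $t=\tau(v)$, $t_0=\tau(v_0)$, $S=t+t_0$ and $\Delta=t-t_0$. Resolve

$$z(v)-z(v_0)=p_{2x}(t)+r\,m(2x)-(t_0+r)m(0)$$

along $m(x)$ and $m(x)^\perp$. The first component is $\Delta\cos x+A$, where

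$$A=\int_0^{\min\{t,2x\}}\big(\cos(\vartheta-x)-\cos x\big)\,d\vartheta\in\big[0,\ 2(\sin x-x\cos x)\big].$$

The second component is

$$(S+2r)\sin x-\int_0^{\min\{t,2x\}}\big(\sin x-\sin(\vartheta-x)\big)\,d\vartheta\ \ge\ \big(S+2(r-x)\big)\sin x .$$

Since $r>x$,

$$|z(v)-z(v_0)|^2\ge(\Delta\cos x+A)^2+S^2\sin^2x+4(r-x)^2\sin^2x .$$

On the other hand,

$$|z(v)-z(v_0)|^2=\mu^2|tv-t_0v_0|^2\le\mu^2\Delta^2+2\mu^2tt_0(1-\langle v,v_0\rangle).$$

Combine the two bounds, use $S^2=\Delta^2+4tt_0$, and minimize over $\Delta$:

$$\begin{aligned}2tt_0\big[\mu^2(1-\langle v,v_0\rangle)-2\sin^2x\big]&\ge(1-\mu^2)\Delta^2+2A\Delta\cos x+A^2+4(r-x)^2\sin^2x\\&\ge4(r-x)^2\sin^2x-A^2\tan^2\gamma .\end{aligned}$$

The last expression is nonnegative, because

$$A\tan\gamma\le2\sin x\Big(\tan\gamma-x\frac{\tan\gamma}{\tan x}\Big)\le2(r-x)\sin x.$$

Since $2\sin^2x=1-\cos\varphi(v)$, this proves (5). ∎

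**Lemma 4 (Invariance).** Suppose that at regular states with $q\notin\mathcal F$, the control $w$ equals the common sign of the angles $\varphi(v)$. Then a play that starts at a regular state stays regular until capture.

*Proof.* Let $\sigma$ be the first time before capture at which the state is not regular. By Lemma 2(i), $q\notin\mathcal F$ at time $\sigma$. After moving the origin of time, we may assume that $q\notin\mathcal F$ on $[0,\sigma]$ and, by symmetry, that $w=1$ on $[0,\sigma)$. The symbols $\tau$, $d$, $C$ and $p_\varphi$ refer to the state at time $0$.

Fix $|v|\le1$. Let $y(t)$ follow the evader's actual path until time $\sigma$, and then continue with velocity $\mu v$. Write $y(t)=q(0)+\mu t\,\bar v(t)$, where $|\bar v(t)|\le1$ and $\bar v$ is continuous for $t>0$. Let $t_1$ be the first solution of $t=\tau(\bar v(t))$. Then $d(y(t),t)>r$ for $t<t_1$, and

$$y(t_1)=p_\varphi(t_1)+r\,m(\varphi),\qquad 0<\varphi<\pi,\qquad \cos\big((\varphi-t_1)_+\big)>\mu .$$

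The pursuer follows $p_\varphi$ until time $\min\{\varphi,\sigma\}$. If $t_1\le\min\{\varphi,\sigma\}$, capture occurs at time $t_1$, which is excluded.

If $\varphi\le\min\{t_1,\sigma\}$, then at time $\varphi$ the point $y(t_1)$ lies straight ahead of the pursuer at distance $r+t_1-\varphi$. It also lies within $\mu(t_1-\varphi)$ of the evader. So $q\in\mathcal F$ at that time, which is also excluded.

Therefore $\sigma<\min\{\varphi,t_1\}$. The hull reachable from the state at time $\sigma$, after a further time $t-\sigma$, is contained in $C(t)$. For $t=t_1$ it contains $p_\varphi(t_1)$. So the run $v$ from that state ends at $y(t_1)$, with turn angle $\varphi-\sigma\in(0,\pi)$ and with $\beta=(\varphi-t_1)_+$. Since $v$ was arbitrary, the state at time $\sigma$ is regular, a contradiction. ∎

## IV. One vs. One Games: Winning Strategies

### A. Arbitrary Goals

**Theorem 1 (Nested dominance regions).** Let $\alpha\ge\sqrt2$, and let the initial state be regular. Suppose that $P$ steers toward the end of the evader's current run:

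$$w\in\operatorname{Sgn}\varphi(u).\tag{6}$$

Then, whatever $E$ does, the state stays regular and $\mathcal D(s)\subset\mathcal D(s')$ for all times $s'\le s$ before capture. In particular, $E$ cannot leave $\mathcal D(0)$ before it is captured.

*Proof.* Regularity persists by Lemma 4. Consider a point $z=z(v)$ with $0<|v|<1$, and put $n=v/|v|$. We claim that

$$\dot M(z)\le2(1-|v|)=2M(z)/T(z).\tag{7}$$

If $\varphi(v)=0$ or $w\operatorname{sgn}\varphi(v)=1$, then (3) gives $\dot M\le0$.

Otherwise $\varphi(u)$ is zero or has the sign opposite to $\varphi(v)$. So $\varphi(v_0)=0$ for some $v_0$ on the segment from $v$ to $u$. By Lemma 2, $|\varphi(v)|<2\gamma\le\pi/2$, and therefore

$$0\le1-\frac{\cos\varphi(v)}{\cos\beta(v)}\le1-\cos\varphi(v).$$

By Lemma 3, the last term in (3) is at most

$$2\mu^2(1-\langle v,v_0\rangle)\le1-\langle v,v_0\rangle\le(1-|v|)+\big(1-\langle n,v_0\rangle\big).$$

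Since $v_0$ lies between $v$ and $u$, we have $1-\langle n,v_0\rangle\le(1-|v|)+(1-\langle n,u\rangle)$. Substituting in (3) proves (7).

Now suppose that $z\notin\mathcal D(s')$ but $z\in\mathcal D(s)$. Let $s_0$ be the last time before $s$ at which $z\notin\mathcal D$. Then $z\in\partial\mathcal D(s_0)$, so $M(z)=0$ at time $s_0$. Just after $s_0$ we have $z\neq q$, and $T(z)$ is bounded away from zero. Gronwall's inequality and (7) give $M(z)\le0$ there, contradicting $z\in\mathcal D$.

Finally, $q(s)\in\mathcal D(s)\subset\mathcal D(0)$. ∎

**Theorem 2 (Sharpness of $\sqrt2$).** Let $1<\alpha<\sqrt2$ and $r>0$. There are a regular state and a two-point goal disjoint from $\overline{\mathcal D}$ for which $E$ wins.

*Proof.* Put $E$ far ahead of $P$ on the first axis. This state is regular by Lemma 2(ii). For small $\psi$ the run $m(\psi)$ has $\beta=0$. Comparing second coordinates in $q+\mu\tau m(\psi)=p_\varphi(\tau)+r\,m(\varphi)$ gives

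$$\varphi=k\psi+o(\psi),\qquad k=\frac{\mu\tau_0}{\tau_0+r},\qquad \tau_0=\tau(m(0)).$$

Since $2\mu^2>1$, we can take $E$ so far away that $2k^2>1$. Fix $\delta>0$ with $(1+\delta)^2<2k^2(1+\delta^2)$.

Let $n_1=m(\varepsilon)$ and $n_2=m(-\delta\varepsilon)$. Put $z_j=z(n_j)$ and $a_j=1-\cos\varphi(n_j)$. With these weights held fixed, define

$$W=M(z_1)/a_1+M(z_2)/a_2 .$$

Let $E$ move at full speed in the direction of $n_1/a_1+n_2/a_2$. At time $0$ the terms containing $w$ cancel in (3), and

$$\dot W=2-\frac1{a_1}-\frac1{a_2}+\Big|\frac{n_1}{a_1}+\frac{n_2}{a_2}\Big|\ \longrightarrow\ 2-\frac{(1+\delta)^2}{k^2(1+\delta^2)}>0\qquad(\varepsilon\to0).$$

Fix a small $\varepsilon$. Since $W(0)=0$, continuity gives a small time $\sigma>0$ at which $W$ has a positive lower bound, uniformly over pursuit controls. This remains true if $z_1$ and $z_2$ are moved slightly outward, out of $\overline{\mathcal D}$. Take the two moved points as the goal. At time $\sigma$ one of them has positive margin, so it lies in $\mathcal D(\sigma)$, and $E$ runs straight to it. ∎

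### B. Convex Goals

**Lemma 5 (Convexity).** At a regular state, $\mathcal D$ is strictly convex in either of the following cases:

(i) $q\in\mathcal F$ and $r\ge2\tan\gamma$;

(ii) $|q|\ge r+\pi/(1-\mu)$.

*Proof.* Put $\ell=T+r-|\varphi|$. In both cases $|\varphi|<T$ and $\ell>\mu^2T$ on $\partial\mathcal D$. In case (i) this follows from Lemma 2(i), since $|\varphi|<2\gamma<r$. In case (ii) it follows from $T\ge(|q|-r)/(1+\mu)\ge\pi/(1-\mu^2)$.

Write $m=m(\varphi)$. The map $(T,\varphi)\mapsto p_\varphi(T)+rm$ has partial derivatives $m$ and $\ell m^\perp$. Hence $T$ is $C^2$, with gradient $m$ and Hessian $m^\perp(m^\perp)^\top/\ell$.

The vector $(n-\mu m)^\perp$ is tangent to $\partial\mathcal D$. With $c=\langle n,m\rangle$, the second derivative of $M$ in that direction is

$$\frac{(c-\mu)^2}{\ell}-\frac{(1-\mu c)^2}{\mu^2T}.$$

This is negative because $|c-\mu|\le1-\mu c$. So the simple closed curve $\partial\mathcal D$ has positive curvature. ∎

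**Theorem 3 (State feedback for a convex goal).** Let $\alpha>1$ and $r\ge2\tan\gamma$. Let $\Omega$ be convex, and let the initial state be regular with $\overline{\mathcal D}\cap\Omega=\emptyset$. Suppose that $P$ uses $w\in\operatorname{Sgn}\varphi(v^*)$, where $z(v^*)$ is a point of $\overline{\mathcal D}$ nearest to $\Omega$. Then $\operatorname{dist}(\mathcal D,\Omega)$ never decreases before capture, and $P$ wins.

*Proof.* If $q\in\mathcal F$, the nearest point is unique by Lemma 5. Otherwise all turn angles have the same sign. The law is therefore well defined and upper semicontinuous, and Lemma 4 applies. By (3), $\dot M\le0$ at every nearest point.

The function $V=\min_{|v|=1}\operatorname{dist}(z(v),\Omega)$ is locally Lipschitz in time. At almost every time,

$$\dot V=\langle\nabla\operatorname{dist}(\cdot,\Omega),\dot z(v^*)\rangle,$$

with the minimizer $v^*$ held fixed. Differentiating $M(z(v^*))=0$ gives $\langle\nabla_zM,\dot z(v^*)\rangle=-\dot M\ge0$. At a nearest point, the gradient of the distance is a positive multiple of the inward normal $\nabla_zM$. Thus $\dot V\ge0$. ∎

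### C. A Pursuer Facing Away

By Lemma 2(ii), a distant state can fail to be regular only near the rear sector. There the pursuer must commit to a direction of turn. Using (2), put

$$M_\pm(z)=T_\pm(z)-|z-q|/\mu,\qquad \mathcal D_\pm=\{z:M_\pm(z)>0\}.$$

**Theorem 4 (The rear sector).** Suppose that $\alpha>\sqrt2$ or that $\Omega$ is convex. There is $R_0$, depending only on $\alpha$ and $r$, such that at every non-regular state with $|q|\ge R_0$:

(i) $P$ wins if $\Omega$ misses $\overline{\mathcal D_+}$ or $\overline{\mathcal D_-}$;

(ii) $E$ wins if $\Omega$ meets both $\mathcal D_+$ and $\mathcal D_-$.

*Proof.* The symbols $O(\cdot)$ and $o(\cdot)$ refer to large $|q|$, with constants depending only on $\alpha$ and $r$. Arguments are taken in $(0,2\pi)$. Initially $|\arg q-\pi|\le\gamma+o(1)$, by Lemma 2(ii). We use two consequences of (2).

(a) $T_\pm(z)=|z|+O(1)$. Hence $M_\pm(z)\ge0$ implies $|z-q|\le\mu|z|+O(1)$. In that case $|z|$ and $|q|$ are comparable, and the angle between $z$ and $q$ is at most $\gamma+o(1)$.

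(b) If $z$ is large and $\arg z$ stays away from $0$ and $2\pi$, then $T_\pm$ is smooth with unit gradient. Moreover $\varphi_+=\arg z+o(1)$ and $\varphi_-=2\pi-\arg z+o(1)$. Differentiating $\langle z,m(\pm\varphi_\pm)\rangle=T_\pm+r-\varphi_\pm+\sin\varphi_\pm$ gives

$$\dot M_\pm=-1+\langle u,n\rangle+(1\mp w)(1-\cos\varphi_\pm).\tag{8}$$

*Part (i).* Suppose $\Omega$ misses $\overline{\mathcal D_+}$. The pursuer turns left until $\arg q=\pi/2$, which takes time at most $2\pi$. Meanwhile, by (a), every point of $\overline{\mathcal D_+}$ has argument between $\pi/2-\gamma-o(1)$ and $\pi+2\gamma+o(1)$. So (8) applies and gives $\dot M_+\le0$. The region $\mathcal D_+$ therefore shrinks, and it contains $E$.

The final state is regular by Lemma 2(ii). Each of its runs has $\tau>\pi$ and $|z(v)|=\tau(v)+O(1)$, so $\arg z(v)$ is within $\gamma+o(1)$ of $\pi/2$. Hence $\varphi(v)>0$ and $\tau(v)=T_+(z(v))$. Along each run $M_+$ decreases, because $|\nabla T_+|<1/\mu$. Thus $\mathcal D\subset\mathcal D_+$, and Theorem 1 or Theorem 3 applies.

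*Part (ii).* Call a point $z$ *free* if one of the following holds:

- $|z-q|\le\mu(|z|-r-1)$;
- for one choice of sign, $M_\pm(z)>0$ and $\varphi_\pm(z)\le\pi$.

A straight run to a free point is safe. In the first case this follows from the triangle inequality. In the second, put $T=T_\pm(z)$ and $\varphi=\pm\varphi_\pm(z)$, and let $t_E<T$ be the evader's arrival time. At a time $t\le t_E$, the separation along $m(\varphi)$ is at least

$$r+g(T,\varphi)-g(t,\varphi)-\mu(t_E-t).$$

The difference $g(T,\varphi)-g(t,\varphi)$ equals $T-t$ if $t\ge|\varphi|$. Otherwise it is at least $T-\pi\ge\mu T$. So the separation exceeds $r$.

We may therefore assume that no point of $\Omega$ is free initially. Choose $z_\pm\in\Omega\cap\mathcal D_\pm$, and from now on evaluate $M_\pm$ and $\varphi_\pm$ at $z_\pm$. Let $\eta>0$ be the smaller initial margin. At the start of each period of length $\eta/4$, the evader heads at full speed for the point with the smaller margin. Once either point is free, it runs to that point.

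Let $\omega$ be the angle that $z_+$ and $z_-$ subtend at $P$. We bound $\omega$ for as long as both margins are positive and the distances $|z_\pm|$ have not decreased.

- If $\alpha>\sqrt2$, then (a) gives $\omega\le2\gamma+o(1)$, where $2\gamma<\pi/2$.
- Suppose $\Omega$ is convex. The function $|z-q|-\mu|z|$ grows at rate at least $1-\mu$ along rays from $q$. So initially $z_\pm$ lie within $O(1)$ of the disc $\{|z-q|\le\mu|z|\}$, whose radius is $O(|q|)$. Their midpoint lies in $\Omega$ and is not free, so it has depth $O(1)$ in that disc. Hence $|z_+-z_-|^2=O(|q|)$ and $\omega=o(1)$.

By (b), $\varphi_++\varphi_-\le2\pi+\omega+o(1)$. This holds initially and persists by continuity. While neither point is free, both angles exceed $\pi$. Thus

$$\pi<\varphi_\pm<\pi+\omega_0$$

for a constant $\omega_0<\pi/2$. Both points are then behind $P$, and $|z_\pm|$ increase at a rate bounded below.

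Also $1-\cos\varphi_\pm\ge1$. By (8), when $E$ heads for either point, that point's margin and the sum $M_++M_-$ are both nondecreasing. The other margin starts the period at a value of at least $\eta$ and falls at rate at most $2$. Both margins therefore stay at least $\eta/2$.

These estimates strictly improve the conditions used to derive them, so they hold until a point is free. By (a), $E$ is not captured in the meantime. It stays in the triangle spanned by its initial position and $z_\pm$, while $|z_\pm|$ grow linearly. Hence a point becomes free in finite time. ∎

Consider one pursuer and a convex goal, such as the half-plane of [1]. Theorems 1, 3 and 4, together with the straight runs of Definition 1, identify the winning regions and the barrier between them at every state with $|q|\ge R_0$. They do so at every closer regular state as well.

## V. Multiplayer Games

### A. The Exact Winning Condition

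Let $\mathcal D_i$ be the dominance region against $P_i$, expressed in the original units.

**Theorem 5 (Winning condition for a team).** Suppose that the initial state of each pair $(P_i,E)$ is regular.

(i) If $\alpha_i\ge\sqrt2$ for all $i$, then for every goal $\Omega$,

$$E\text{ wins}\iff\Omega\cap\mathcal D_1\cap\dots\cap\mathcal D_N\ne\emptyset .$$

When this intersection is empty, the pursuers win by using (6) independently.

(ii) For arbitrary $\alpha_i>1$, the evader wins if $\Omega$ meets $\bigcap_i\mathcal D_i$. If $\Omega$ and all the $\mathcal D_i$ are convex, the pursuers win if $\Omega$ misses $\bigcap_i\overline{\mathcal D_i}$.

*Proof.* A straight run to a point of $\bigcap_i\mathcal D_i$ is safe from every pursuer. Conversely, in case (i), Theorem 1 keeps $E$ in every initial region $\mathcal D_i$ until capture.

For the remaining claim, choose compact convex neighborhoods $K_i$ of $\overline{\mathcal D_i}$ with $\Omega\cap\bigcap_iK_i=\emptyset$. By strict separation, $K_1$ can be replaced by a closed half-plane $H_1\supset K_1$ while the intersection stays empty. Do the same for $K_2,\dots,K_N$ in turn. By Theorem 1 or Theorem 3, $P_i$ can keep $E$ inside $H_i$. Since $\Omega\cap\bigcap_iH_i=\emptyset$, the pursuers win. ∎

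In case (i), each car plays optimally without knowing the goal or the positions of its teammates. The convexity required in (ii) is automatic when $|q-p_i|\ge r_i+\pi\kappa_i/(1-1/\alpha_i)$ for all $i$, by Lemma 5. With several evaders, Theorem 5 supplies exact subgame outcomes for the matching schemes of [1], [2].

### B. The Number of Pursuers

We now drop Assumption 1. Consider $N$ identical cars with arbitrary $\alpha>1$, $\kappa>0$ and $r>0$, and put

$$L=\kappa/\alpha^2 .$$

**Theorem 6 (Too few pursuers).** There is an absolute constant $c>0$ with the following property. Suppose that $Nr\le cL$, and that every pursuer starts farther than $r+2\kappa/\alpha$ from $E$. Let $\Gamma$ be any path of speed at most $v_E/2$ with $\Gamma(0)=q(0)$. Then $E$ has a deterministic strategy under which it is never captured and

$$|q(t)-\Gamma(t)|\le L/10\qquad\text{for all }t\ge0 .$$

In particular, $E$ reaches every goal that contains a disc of radius $L/10$.

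The evader perturbs $\Gamma$ at all dyadic time scales. Over a time $h$ its perturbation has size $h^{3/2}$, while a car can correct its aim by only $h^2$. The ratios of these quantities are summable over the scales, so the cars' steering gains them only a constant factor.

*Proof.* Choose units with $v_E=1$ and $v_P^2/\kappa=1$. Then $L=1$, $|\dot p_i|=\alpha$ and $|\ddot p_i|\le1$. We take $c\le1/4$, so that $r\le1/4$. By the initial clearance, no capture is possible during $[0,1]$.

*Step 1: the evader's paths.* Put $h_j=2^{-j}$ and $\rho_j=h_j^{3/2}/16$. Choose $J$ with $9h_J^2/8\le r$. Let $\Lambda_{jk}(t)=(1-|t/h_j-k|)_+$. The evader follows

$$q(t)=\Gamma(t)+\sum_{j=0}^J\sum_{k\ge1}\Lambda_{jk}(t)\,\xi_{jk},\qquad \xi_{jk}\in B(\rho_j).$$

It chooses $\xi_{jk}$ at time $(k-1)h_j$, and makes simultaneous choices one after another. Since $\sum_j2\rho_j/h_j<1/2$ and $\sum_j\rho_j<1/10$, every such path is admissible and stays within $1/10$ of $\Gamma$.

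Call the multiples of $\delta=r/(2\alpha)$ that lie in $[1,\infty)$ *test times*. Relative speeds are below $2\alpha$. It therefore suffices to keep every pursuer farther than $2r$ away at every test time, with the motion continued regardless of capture.

*Step 2: a potential for one car and one test time.* Fix a car $p$ and a test time $t\in[n,n+1)$, where $n\ge1$. Call $\xi_{jk}$ *relevant* if $\Lambda_{jk}(t)>0$, and give it the amplitude $\lambda=\Lambda_{jk}(t)\rho_j$. All relevant coefficients are chosen during $[n-1,t)$.

At each level $j$, designate one coefficient with $\Lambda_{jk}(t)\ge1/2$ as *principal*. It is chosen no earlier than $t-3h_j/2$.

For $s\in[n-1,t]$, define the budgets

$$b_j(s)=\tfrac12\Big(\min\{t-s,3h_j\}^2-(3h_j/2)^2\Big)_+,\qquad b_*(s)=\tfrac12\min\{t-s,3h_J/2\}^2 .$$

They are nonincreasing in $s$, and they sum to $(t-s)^2/2$. Also $b_j\le4h_j^2$ and $b_*\le r$. The budget $b_j$ is zero from the moment at which the principal coefficient of level $j$ is chosen.

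To each relevant coefficient that has not yet been chosen, attach the kernel

$$\frac{\mathbf 1_{B(\lambda+b)}}{\pi\lambda^2},$$

where $b=b_j(s)$ for a principal coefficient and $b=0$ otherwise. Let $f_s$ be the convolution of all these kernels with $\mathbf 1_{B(2r+b_*(s))}$. Define the predicted miss and the potential by

$$Z(s)=\Gamma(t)+\sum_{\text{chosen}}\Lambda_{jk}(t)\xi_{jk}-p(s)-(t-s)\dot p(s),\qquad U(s)=f_s(Z(s)).$$

At time $t$, the value $U(t)$ is the indicator of the event $|q(t)-p(t)|\le2r$. Keep $U$ constant afterwards. The potential has three properties.

(A) *Between choices, $U$ does not increase.* Indeed $|\dot Z|=(t-s)|\ddot p|\le t-s$. So a displacement of $Z$ can be split into vectors, each no longer than the decrease of one budget. If $|y|\le b$, then $\mathbf 1_{B(a-b)}(\cdot+y)\le\mathbf 1_{B(a)}$. Apply this to each factor of the convolution.

(B) *At a choice, the old value of $U$ is the average of the new value over $\xi_{jk}\in B(\rho_j)$.* At that moment the coefficient has $b=0$, so its kernel is the uniform probability density on $B(\lambda)$.

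(C) *At time $n-1$, before any choice made at that time, $U\le C_0r^2\,\mathbf 1_{\{|Z|\le3\}}$, where $C_0$ is absolute.* The support of $f_s$ has radius at most $2r+2+1/10<3$. The indicator has integral at most $9\pi r^2$. The principal kernel of level $0$ is bounded by $32^2/\pi$. The principal kernel of level $j$ has integral

$$(1+b_j/\lambda)^2\le(1+128\cdot2^{-j/2})^2,$$

and the infinite product of these bounds converges. Every other kernel has integral $1$. This proves (C).

*Step 3: all cars and all times.* Let $\Phi_n(s)$ be the sum of the potentials over all cars and all test times in $[n,n+1)$. Put $\Phi_0=0$.

At time $n-1$, before any choice, a car's predicted miss for the test time $t$ is $\Gamma(t)-p(n-1)-(t-n+1)\dot p(n-1)$. This map of $t$ expands distances by a factor of at least $\alpha-1/2\ge\alpha/2$. Hence at most $12/(\alpha\delta)+1\le25/r$ test times have $|Z|\le3$. By (C), the starting value of $\Phi_n$ is at most $25C_0Nr$. Choose $c$ so that this is at most $1/5$.

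During $[n,n+1)$, the evader chooses each coefficient so that $\Phi_n+2\Phi_{n+1}$ does not increase. This is possible by (B). By (A), the pursuers cannot increase the sum between choices.

Suppose that $\Phi_n\le2/5$ just before the choices at time $n$. This holds for $n=0$. Then $\Phi_n+2\Phi_{n+1}\le4/5$ throughout the period. At its end $\Phi_{n+1}\le2/5$, which continues the induction, and $\Phi_n<1$. But the final value of $\Phi_n$ counts the pairs of a car and a test time in $[n,n+1)$ at which the distance is at most $2r$. So there are no such pairs. ∎

**Theorem 7 (Enough pursuers).** If $Nr\ge2\pi L$, the pursuers can capture $E$ from every initial state, within a time bounded in terms of that state. In particular, they defend every goal that is sufficiently far from $E$.

*Proof.* Use units with $v_P=\kappa=1$, and put $R=2\mu^2=2L$.

Assign the cars equally spaced positions on a circle of radius $R$, with a common heading. Each car drives to its assigned pose. It then drives one full circle, whose radius is at least $1$ and is chosen so that all cars finish together.

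From then on all cars use the same control, so their offsets stay constant. Every point of the moving circle is within $\pi R/N\le r$ of a car, and the center of the circle moves as a Dubins car. It suffices to bring the distance from the center to $E$ from above $R$ down to $R$.

The center first drives straight until this distance is at least $40$, which happens in bounded time because $\mu<1$. It then turns left. The bearing of $E$ decreases at rate at least $1/2$, so within time $4\pi$ the evader is straight ahead, at distance greater than $4>R$.

In the center's frame, $q=(x,y)$ satisfies

$$\dot x=-1+wy+\mu u_1,\qquad \dot y=-wx+\mu u_2 .$$

The control $w=\mu u_2/x$ keeps $y=0$ until $x=\mu$, and meanwhile $\dot x\le\mu-1$. If $\mu\ge1/2$, then $\mu\le R$ and we are done. Otherwise the center now drives straight. Within time $2\mu$ we have $x=0$ and $|y|\le2\mu^2=R$. ∎

Let $N^*$ be the least number of cars that can force capture from every initial state. Theorems 6 and 7 give, for all $\alpha>1$, $\kappa>0$ and $r>0$,

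$$\frac{c\,\kappa}{\alpha^2r}<N^*\le\Big\lceil\frac{2\pi\kappa}{\alpha^2r}\Big\rceil .$$

Each evader can apply Theorem 6 separately. So when $Nr\le cL$, any number of evaders with the stated initial clearance can all reach a half-plane goal. For small $r$, no scheme based on coalitions of bounded size can guarantee even one capture from such states.

## VI. Example

The simulation in [1] uses $\alpha=6.3$, $\kappa=0.0625$ and $r=0.1$, so $r/\kappa=1.6$. At this speed ratio, the two-step strategy of [1] requires $r/\kappa>(\alpha+1)^2/(\alpha(\alpha-1))\approx1.596$. Theorems 1, 4 and 5 apply as soon as $r/\kappa\ge0.161$.

With the parameters of that simulation, let the goal be $\{y\le0\}$ and let $E$ be at height $y_E$. Let $P$ be directly below $E$ at distance $\rho>r$, facing it. By Lemma 5 and symmetry, the lowest point of $\overline{\mathcal D}$ is on the line joining the players. So $P$ wins exactly when $y_E\ge(\rho-r)/(\alpha+1)$. The separation condition of [1] requires $y_E\ge\rho/(\alpha+1)$.

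## VII. Conclusion

On regular states and under Assumption 1, dominance regions decide the game for every goal and any number of cars when $\alpha\ge\sqrt2$. They cannot do so for every goal when $\alpha<\sqrt2$. For one car and a convex goal, the barrier is determined at every speed ratio, outside a bounded set of relative positions. For all parameters, the required team size is $\Theta(1+\kappa/(\alpha^2r))$.

We have not determined the barrier at nearby non-regular states, at non-regular states of a team, or outside Assumption 1. The constant $c$ in Theorem 6 is very small, and the sharp constant in the team size remains open.
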